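\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\renewcommand{\P}{\operatorname{\mathbb{P}}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\avg}[1]{\bigl\langle #1\bigr\rangle}

\title{Convergence of Wirtinger Flow via a Single Concentration Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the recovery of a signal $x\in\C^n$ from the intensities
$y_r=|a_r^*x|^2$, $r=1,\ldots,m$, of Gaussian linear measurements.
Cand\`es, Li and Soltanolkotabi proved that when $m$ is at least a large
multiple of $n\log n$, a spectral estimate followed by gradient steps on the
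least-squares loss converges geometrically to the signal. This paper gives a
short, self-contained proof of their theorem with the same sample size, basin
of attraction, order of step size and rate, and with a smaller failure
probability. The only random quantities that we control uniformly are
seminorms. As a result, the elementary lemma that justifies the initialization
also supplies all the probability needed for the iterations, whose analysis
reduces to a difference of two squares and the triangle and Cauchy--Schwarz
inequalities.
\end{abstract}

\section{Introduction}

Phase retrieval asks for a vector $x\in\C^n$ given the data
\begin{equation}\label{data}
y_r=|a_r^*x|^2,\qquad r=1,\ldots,m,
\end{equation}
and the sampling vectors $a_r\in\C^n$. Such data arise in crystallography and
diffraction imaging, where intensities can be measured but phases cannot.
Semidefinite programming solves random instances of \eqref{data} \cite{CSV},
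at the price of working with $n\times n$ matrices. The Wirtinger flow
algorithm of Cand\`es, Li and Soltanolkotabi \cite{CLS} works directly in
$\C^n$, and its guarantee \cite[Theorem 3.3]{CLS} has become a model for the
study of non-convex methods.

The obstacle in proving this guarantee is that the loss is quartic. With about
$n\log n$ Gaussian samples, the average of $|a_r^*h|^4$ is not uniformly close
to its mean over unit vectors $h$: at $h=a_1/\|a_1\|$ it is at least
$\|a_1\|^4/m\approx n^2/m$. The usual remedy is a separate one-sided
concentration argument for quartic polynomials. We show that this argument can
be dispensed with.

\section{Algorithm: Wirtinger Flow}

The algorithm minimizes $f(z)=\frac1{2m}\sum_r(|a_r^*z|^2-y_r)^2$ through the
updates
\begin{equation}\label{update}
z_{\tau+1}=z_\tau-\frac{\mu}{\|z_0\|^2}\nabla f(z_\tau),\qquad
\nabla f(z):=\frac1m\sum_{r=1}^m\bigl(|a_r^*z|^2-y_r\bigr)a_ra_r^*z .
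\end{equation}
It starts from the \emph{spectral estimate} \cite{NJS,CLS}, which is a leading
eigenvector $z_0$ of
\[
Y=\frac1m\sum_{r=1}^m y_r\,a_ra_r^*,
\]
scaled so that $\|z_0\|^2$ equals either $m^{-1}\sum_r y_r$ or
$n\sum_r y_r/\sum_r\|a_r\|^2$. Both scalings appear in \cite{CLS}, and we
treat both.

\section{Main Result}

\subsection{Exact recovery in the Gaussian model}

In the Gaussian model the $a_r$ are independent copies of
$a\sim\mathcal N(0,I/2)+i\,\mathcal N(0,I/2)$. Since the data do not see a
global phase, errors are measured by
$\dist(z,x)=\min_{\phi\in\R}\|z-e^{i\phi}x\|$.

\begin{theorem}\label{main}
There is a numerical constant $c_0$ with the following property. Fix $n\ge2$
and a nonzero $x\in\C^n$, and let $m\ge c_0\,n\log n$. In the Gaussian model,
both statements below hold on one event of probability at least $1-1/m^2$.
\begin{enumerate}
\item[(i)] The spectral estimate obeys $\dist(z_0,x)\le\frac18\|x\|$.
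\item[(ii)] For every $z_0$ with $\dist(z_0,x)\le\frac18\|x\|$ and every
$0<\mu\le 1/(150n)$, the iterates \eqref{update} obey
\[
\dist(z_\tau,x)\le\frac18\Bigl(1-\frac\mu4\Bigr)^{\tau/2}\|x\|,
\qquad \tau=0,1,2,\ldots
\]
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 3.3]{CLS}, with $c_1=1/150$. Indeed, both failure
probabilities allowed there exceed $8/n^2\ge1/m^2$, and for $n=1$ that theorem
is vacuous. Besides elementary probability, the only outside fact we use is
the volume bound on the size of a net of the sphere.

\subsection{Comparison with other proofs}

The proof in \cite{CLS} first establishes concentration of the Hessian at $x$,
and invokes bounds on the sample covariance and on $\max_r\|a_r\|$. Its
curvature estimate then needs a second probabilistic argument, for a quartic
process. That argument uses Bentkus's inequality, Gaussian moments up to order
fourteen, a net of mesh about $n^{-2}$ for the direction, and a further net
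for the radius. Finally, a termwise expansion of the gradient is balanced
against a quartic term held back from the curvature estimate. Here
Lemma~\ref{conc} takes the place of the Hessian bound and no second
probabilistic argument follows. The gradient is bounded in one line by the
quantity that measures the curvature.

Expository accounts of the theorem are given in \cite{CLC,Wal}. The local
convexity results of \cite{WSW,SQW} also rest on separate lower bounds for
quartic processes, and the landscape analysis of \cite{McR} takes such a bound
as an input. The deterministic theory of \cite{YY} assumes that $Y$
concentrates for all signals simultaneously. By the example in the
introduction, in the Gaussian model this requires $m$ to be at least of order
$n^2$. In the real case, the leave-one-out analysis of \cite{MWCC} permits
much larger steps, but it follows the trajectory from the spectral estimate
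and does not address all starting points in the basin.

The closest work in method is that of Soltanolkotabi \cite{Sol}, who proves an
analogue of (ii) for real signals under convex constraints, with $\mu/125$ in
place of $\mu/4$. As we recall it, his curvature proof already bounds a mean
square from below by a squared mean absolute value, and then uses
concentration of $m^{-1}\sum_r|u^*a_ra_r^*v|$ over pairs $(u,v)$. We borrow
the first of these steps. We then apply the triangle inequality, which fixes
one of the two vectors at $x$ and leaves only seminorms in the other.

Our other ingredients also have precedents. Mean absolute values of rank-two
forms come from the analysis of PhaseLift \cite{CSV}. The passage from a
coarse net to the sphere is the one in Milman's proof of Dvoretzky's theorem
\cite{MS}. The regularity condition, the completion of a square, the
logarithmic truncation and the eigenvector argument of Section~\ref{init} all
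have counterparts in \cite{CLS}. What we contribute is the reduction of the
entire theorem, constants included, to one lemma about seminorms.

\section{Proofs}

\subsection{Preliminaries}

Multiplying $x$ and $z_0$ by a positive number multiplies every iterate by
that number, and the spectral estimate scales with $x$ in the same way. We may
therefore take $\|x\|=1$. For a function $g$ of the sampling vector, write
$\avg{g}=m^{-1}\sum_r g(a_r)$. We shall use the two functions
\[
p_h(a)=\Real(h^*aa^*x),\qquad
\omega(a)=\max\bigl\{1,\ |a^*x|^2,\ \|a\|^2/n\bigr\}.
\]

\subsection{Expectation and concentration}

The next two lemmas are proved in Appendix~\ref{app}.

\begin{lemma}\label{mom}
For every unit vector $h\in\C^n$,
\[
\E|a^*h|^2=1,\qquad \E|a^*x|^2|a^*h|^2=1+|x^*h|^2,\qquad
\E\|a\|^2|a^*h|^2=n+1 .
\]
If in addition $t=x^*h$ is real, then $\E|p_h|=\frac12(1+t^2)$ and
$\E p_h^2=\frac12(1+3t^2)$.
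\end{lemma}

\begin{lemma}\label{conc}
Fix $\delta\in(0,1)$ and $k\in\{1,2\}$. Let $\varphi_h(a)\in\C$ be measurable
in $a$ and $\R$-linear in $h\in\C^n$, with
$|\varphi_h(a)|^2\le\omega(a)\,|a^*h|^2$. If $m\ge c(\delta)\,n\log n$, then
with probability at least $1-7/m^3$,
\[
\Bigl|\avg{|\varphi_h|^k}-\E|\varphi_h|^k\Bigr|\le\delta
\qquad\text{for all unit vectors } h\in\C^n .
\]
\end{lemma}

Set $\delta=10^{-3}$. Apply Lemma~\ref{conc} with $k=2$ to $a^*h$,
$|a^*x|\,a^*h$ and $n^{-1/2}\|a\|\,a^*h$, and with $k=1$ and $k=2$ to $p_h$.
For $c_0$ large, this gives an event of probability at least
$1-35/m^3\ge1-1/m^2$ on which every unit vector $h$ obeys
\begin{gather}
\bigl|\avg{|a^*h|^2}-1\bigr|\le\delta,\label{cov}\\
\bigl|h^*Yh-1-|x^*h|^2\bigr|\le\delta,\label{spec}\\
\avg{\|a\|^2|a^*h|^2}\le n+1+\delta n\le2n,\label{big}
\end{gather}
and, whenever $t=x^*h$ is real,
\begin{equation}\label{pp}
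\avg{|p_h|}\ge\tfrac12(1+t^2)-\delta,\qquad
\avg{p_h^2}\le\tfrac12(1+3t^2)+\delta .
\end{equation}
The rest of the proof is deterministic and takes place on this event.

\subsection{Convergence analysis}

\begin{lemma}[Regularity condition]\label{reg}
Suppose that $\|z-x\|\le1/8$ and that $x^*z$ is real. Then
$D:=\Real\bigl((z-x)^*\nabla f(z)\bigr)$ obeys
\[
D\ge0.19\,\|z-x\|^2\qquad\text{and}\qquad \|\nabla f(z)\|^2\le22n\,D .
\]
\end{lemma}

We first deduce part (ii) of Theorem~\ref{main}. Put $\eta=\mu/\|z_0\|^2$.
Since $7/8\le\|z_0\|\le9/8$, we have $\frac34\mu\le\eta\le\frac43\mu$, and in
particular $11n\eta\le0.1$. Let $\dist(z,x)=s\le1/8$. Because
$\nabla f(e^{i\phi}z)=e^{i\phi}\nabla f(z)$, we may rotate $z$ so that
$x^*z\ge0$, in which case $\|z-x\|=s$. Lemma~\ref{reg} gives
\begin{align*}
\dist^2\bigl(z-\eta\nabla f(z),x\bigr)
&\le s^2-2\eta D+\eta^2\|\nabla f(z)\|^2\\
&\le s^2-2\eta(1-11n\eta)D
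\ \le\ \Bigl(1-\frac\eta3\Bigr)s^2\ \le\ \Bigl(1-\frac\mu4\Bigr)s^2,
\end{align*}
where we used $1.8\times0.19>1/3$. The next iterate is thus again within
distance $1/8$, and (ii) follows by induction.

\subsection{Proof of the regularity condition}

The case $z=x$ is trivial. Otherwise write $z=x+sh$ with $\|h\|=1$ and
$0<s\le1/8$, so that $t=x^*h$ is real. Define
\[
p=p_h,\qquad w=\tfrac32\,p+s|a^*h|^2,\qquad W=\avg{w^2}^{1/2}.
\]
Then
\[
|a^*z|^2-|a^*x|^2=s\bigl(w+\tfrac12p\bigr),\qquad
\Real(h^*aa^*z)=w-\tfrac12p ,
\]
and multiplying these two identities shows that
\begin{equation}\label{squares}
D=s^2\Bigl(W^2-\tfrac14\avg{p^2}\Bigr).
\end{equation}

\paragraph{Curvature.}
The Cauchy--Schwarz and triangle inequalities, followed by \eqref{cov} and
\eqref{pp}, give
\begin{equation}\label{key}
W\ \ge\ \avg{|w|}\ \ge\ \tfrac32\avg{|p|}-\tfrac18\avg{|a^*h|^2}
\ \ge\ 0.62+0.75\,t^2 .
\end{equation}
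Hence $2W^2\ge0.76+1.86\,t^2\ge\avg{p^2}$, again by \eqref{pp}. Now
\eqref{squares} yields
\[
D\ge\tfrac12s^2W^2\ge0.19\,s^2 .
\]

\paragraph{Smoothness.}
Since $\avg{p^2}\le2W^2$, we have $\avg{(w+\frac12p)^2}^{1/2}\le2W$. By
Cauchy--Schwarz, \eqref{big} and $\|z\|\le9/8$,
\[
\|\nabla f(z)\|^2\le s^2\avg{|w+\tfrac12p|\,\|a\|\,|a^*z|}^2
\le s^2\cdot4W^2\cdot2n\|z\|^2\le11n\,s^2W^2\le22n\,D .
\]
This proves Lemma~\ref{reg}.

\subsection{The spectral initialization}\label{init}

Let $v$ be a unit leading eigenvector of $Y$ and $z_0=\|z_0\|\,v$. By
\eqref{spec},
\[
1+|x^*v|^2+\delta\ \ge\ v^*Yv\ \ge\ x^*Yx\ \ge\ 2-\delta .
\]
Thus $|x^*v|\ge|x^*v|^2\ge1-2\delta$ and $\dist^2(v,x)=2-2|x^*v|\le4\delta$.
Applying \eqref{cov} to $x$ and to the coordinate vectors shows that
$\avg{|a^*x|^2}$ and $\avg{\|a\|^2}/n$ are within $\delta$ of $1$. Under
either scaling, $\|z_0\|^2$ is therefore within $3\delta$ of $1$, and so is
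$\|z_0\|$. Consequently
\[
\dist(z_0,x)\le3\delta+2\sqrt\delta<\tfrac18 ,
\]
which is part (i) of Theorem~\ref{main}.

\appendix

\section{Expectations and deviations}\label{app}

We use throughout that if $u,u'$ are orthonormal, then $|a^*u|^2$ and
$|a^*u'|^2$ are independent exponential variables of mean one.

\subsection{Proof of Lemma \ref{mom}}

The first identity is immediate. Next,
$\E\,|a^*e_1|^2aa^*=\operatorname{diag}(2,1,\ldots,1)$, so unitary invariance
gives $\E|a^*u|^2|a^*h|^2=1+|u^*h|^2$ for every unit vector $u$. Taking $u=x$
gives the second identity, and summing over an orthonormal basis gives the
third.

When $t$ is real, the vectors $x\pm h$ are orthogonal with squared norms
$2(1\pm t)$. Therefore $p_h=\frac14\bigl(|a^*(x+h)|^2-|a^*(x-h)|^2\bigr)$ has
the law of $\alpha\xi-\beta\xi'$, where $\alpha=\frac{1+t}2$,
$\beta=\frac{1-t}2$, and $\xi,\xi'$ are independent exponentials of mean one.
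The variable $\min(\alpha\xi,\beta\xi')$ has mean
$\alpha\beta/(\alpha+\beta)=\alpha\beta$. Hence
\[
\E|p_h|=\alpha+\beta-2\alpha\beta=\tfrac12(1+t^2),\qquad
\E p_h^2=(\alpha-\beta)^2+\alpha^2+\beta^2=\tfrac12(1+3t^2).
\]

\subsection{Proof of Lemma \ref{conc}}

\paragraph{A fixed direction.}
Fix a unit vector $h$, and put $X=|\varphi_h|^k$ and $V=1+|a^*h|^2$. For both
values of $k$ we have $0\le X\le\omega V$. Since $\|a\|^2/n$ is an average of
exponentials, convexity gives $\E e^{\omega/2}\le e^{1/2}+2+2<6$. There is
thus a numerical constant $K\ge4$ such that
\[
\E\bigl[\omega^2V^2e^{V/8}\bigr]
\le\bigl(\E\omega^4\bigr)^{1/2}\bigl(\E V^4e^{V/4}\bigr)^{1/2}\le K .
\]
Set $\epsilon=\delta/(38K^2)$, $T=8\log m$ and
$\widetilde X=X\,\mathbf 1_{\{\omega\le T\}}$. Then $\P(\omega>T)\le6/m^4$,
and Cauchy--Schwarz gives
$0\le\E X-\E\widetilde X\le\sqrt{6K}/m^2\le\epsilon$ once $c(\delta)$ is
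large.

For $\lambda=\pm\epsilon/(2KT)$ we have $|\lambda|\widetilde X\le V/8$. The
inequality $e^u\le1+u+u^2e^{|u|}$ then yields
\[
\E e^{\lambda\widetilde X}\le1+\lambda\E\widetilde X+K\lambda^2
\le\exp\bigl(\lambda\E\widetilde X+K\lambda^2\bigr).
\]
By independence and Markov's inequality,
\[
\P\Bigl(\bigl|\avg{\widetilde X}-\E\widetilde X\bigr|>\epsilon\Bigr)
\le2e^{-m(|\lambda|\epsilon-K\lambda^2)}
\le2\exp\Bigl(-\frac{\epsilon^2m}{32K\log m}\Bigr).
\]

\paragraph{A net.}
The unit sphere of $\C^n=\R^{2n}$ contains an $\epsilon$-net $\mathcal M$ with
at most $(1+2/\epsilon)^{2n}$ points \cite[Lemma 5.2]{Ver}. If
$\omega(a_r)\le T$ for all $r$, then $\avg{X}=\avg{\widetilde X}$ for every
$h$. Therefore
\begin{equation}\label{net}
\Bigl|\avg{|\varphi_h|^k}-\E|\varphi_h|^k\Bigr|\le2\epsilon
\qquad\text{for all } h\in\mathcal M,
\end{equation}
except with probability at most
\[
\frac6{m^3}+2\Bigl(1+\frac2\epsilon\Bigr)^{2n}
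\exp\Bigl(-\frac{\epsilon^2m}{32K\log m}\Bigr)\le\frac7{m^3}.
\]
The last inequality holds for $c=c(\delta)$ large, because $m\ge c\,n\log n$
implies both $m\ge c$ and $m/\log m\ge cn/(2+\log_2c)$.

\paragraph{The whole sphere.}
Assume \eqref{net}. The functions $N(h)=\avg{|\varphi_h|^k}^{1/k}$ and
$N_0(h)=(\E|\varphi_h|^k)^{1/k}$ are seminorms on $\R^{2n}$. On the sphere
$N_0^k\le\E\,\omega V\le K$, so $N\le K+1$ on $\mathcal M$. By the triangle
inequality, the maximum $M$ of $N$ on the sphere obeys
$M\le K+1+\epsilon M$. Thus both seminorms are at most $3K$ on the sphere, and
their $k$th powers are $18K^2$-Lipschitz there. Comparing a unit vector $h$
with its nearest point in $\mathcal M$, we conclude that
\[
|N(h)^k-N_0(h)^k|\le2\epsilon+36K^2\epsilon\le\delta .
\]
This proves Lemma~\ref{conc} and completes the proof of Theorem~\ref{main}.

\end{document}
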